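\documentclass[12pt]{amsart}
\usepackage{amssymb}

\parskip=\medskipamount

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Notation}[Defn]{Notation}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\Vp}{\overline{V}_{\!+}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\WF}{WF_A}

\title{A Jost--Schroer theorem for thin mass spectra}
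\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in space-time dimension at least three, a Wightman field whose two-point function has discrete mass spectrum is a generalized free field. There is no condition on the spacing of the masses, on their weights, or on the spin of the field. In fact, it is enough for the support of the K\"all\'en--Lehmann measure to be \emph{thin} in a potential-theoretic sense. This holds if the support has capacity zero, and also if it has gaps $(a_n, b_n)$ in the squared mass whose lengths $g_n$ satisfy $\sum \min(g_n, g_n^2)/b_n = \infty$. The proof does not use Lorentz invariance, and applies to arbitrary local operators.
\end{abstract}

\maketitle

\section{Introduction}

One of the first discoveries of axiomatic quantum field theory was that the two-point function alone can rule out interaction. The two-point function of a scalar Wightman field is a superposition of free two-point functions, with respect to a positive measure $\rho$ in the squared mass, the K\"all\'en--Lehmann measure. The theorem of Jost and Schroer \cite{Jos61}, also found by Federbush and Johnson \cite{FJ60} and extended to mass zero by Pohlmeyer \cite{Poh69}, says that if $\rho$ is a point mass, then the field is free. On the other hand, every admissible $\rho$ occurs for one of Greenberg's generalized free fields \cite{Gre61}, which are the fields whose commutators are multiples of the identity. So it is natural to ask which measures occur \emph{only} for generalized free fields.

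Dell'Antonio, Robinson, and Greenberg \cite{DA61,Rob62,Gre62} studied fields which vanish on regions of momentum space. From their work one knows that a scalar field is a generalized free field if its Fourier transform vanishes at spacelike momenta, and also if $\rho$ has bounded support. The results closest to ours are those of Baumann \cite{Bau86}, who reached the same conclusion for measures which decrease exponentially in the mass, and for infinite sums of point masses under a separation condition on the masses. Other extensions, such as \cite{Ste82} and \cite{Mun12}, keep a sharp mass and weaken the localization of the field.

This leaves the question whether an interacting field can have a propagator with infinitely many poles and no cut. Such propagators appear in the large $N$ limit of gauge theories \cite{Wit79}. The masses of interest there, for example $m_n^2 = n$, come arbitrarily close to each other. The classical proofs apply to the field a function of the wave operator which annihilates the two-point function and preserves localization, and then use the faithfulness of the vacuum on local operators. But no non-zero entire function of exponential type vanishes at all the points $\sqrt{n}$. As far as we know, the question has remained open for general discrete spectra, and no criterion in terms of the support of $\rho$ was known for supports with infinitely many bands.

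In this paper we show that the answer is negative, and that discreteness is far more than is needed. We call a closed set $Z \subset \R$ thin if $\int_1^\infty h_Z(t) \,dt/t = \infty$, where $h_Z(t)$ is the probability that a planar Brownian motion started at $t$ gets to distance one from the real axis without meeting $Z$. We prove that in dimension $d \geq 3$, a field of any spin and either statistics whose mass spectrum is thin is a generalized free field (Corollary~\ref{Cor:Wightman}). Every closed countable set is thin, and so is every closed set of capacity zero. So is the set obtained from $[0, \infty)$ by removing only the intervals $(n, n + 1/\sqrt{\log n})$, $n \geq 3$, although this set has density one. Our condition involves only the closed support of $\rho$. It therefore does not contain Baumann's theorem on exponential decrease, and it says nothing about atomic measures whose atoms are dense in a half-line.

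Section~\ref{Section:Prelim} collects the background. In Section~\ref{Section:Spacelike} we prove that a local operator with thin mass spectrum transfers no spacelike momentum. As in the work of Jost, Lehmann, and Dyson \cite{JL57,Dys58}, we study a single matrix element of a commutator. The new step is a harmonic measure estimate. It shows that each gap in the mass spectrum narrows the analytic wave front set of this matrix element at spacelike momenta, and that the effects of different gaps add up. In Section~\ref{Section:Main} we deduce that commutators are scalars, and obtain the results on Wightman fields. Section~\ref{Section:Comments} treats bounded observables, and shows that the divergence condition cannot be dropped from our two-variable theorem.

\section{Preliminaries}
\label{Section:Prelim}

\subsection{Local operators.}

Let $d \geq 2$. For $x, p \in \R^d$ write $p \cdot x = p_0 x_0 - \mathbf{p} \cdot \mathbf{x}$ and $p^2 = p \cdot p$. Denote by $V_+$ the open forward light cone. The \emph{spectrum} $\spec w$ of a continuous, polynomially bounded function $w$ is the support of its Fourier transform
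\[
\widehat{w}(p) = \int e^{-i p \cdot x} w(x) \,dx.
\]
We also use this notion for functions with values in a Hilbert space. For a function $\Theta(x,y)$ of two variables and an open set $O$, the transform $\widehat{\Theta}$ vanishes on $O \times \R^d$ if and only if $O \cap \spec \Theta(\cdot, y) = \emptyset$ for every $y$.

Throughout, $U(x) = e^{i P \cdot x}$ is a continuous unitary representation of $\R^d$ on a Hilbert space $\mc{H}$. Its joint spectrum lies in $\Vp$, and its invariant vectors are the multiples of a unit vector $\Omega$. Inner products are linear in the second argument. For $\Psi \in \mc{H}$, denote by $\spec \Psi$ the support of its spectral measure, which is also the spectrum of $x \mapsto U(x) \Psi$.

\begin{Defn}
An \emph{algebra of local operators} is a unital $\mathbb{Z}_2$-graded $\ast$-algebra $\mc{A}$ of operators on the dense domain $\mc{D} = \mc{A} \Omega$, with the following properties.
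\begin{enumerate}
\item
The maps $A \mapsto A(x) = U(x) A U(-x)$ preserve $\mc{A}$ and its grading.
\item
For homogeneous $A, B \in \mc{A}$ there is an $r$ such that $[A(x), B] = 0$ whenever $\abs{\mathbf{x}} > \abs{x_0} + r$. Here and below, $[\cdot, \cdot]$ is the graded commutator.
\item
For $A, B \in \mc{A}$, the function $x \mapsto A(x) B \Omega$ is continuous and polynomially bounded.
\end{enumerate}
The \emph{mass spectrum} $Z(A)$ of $A \in \mc{A}$ is the closure of $\set{p^2 : p \in \spec (A \Omega)}$. Note that it consists of squared masses.
\end{Defn}

The main example is the algebra generated by Wightman fields with normal commutation relations \cite{SW64}, smeared with compactly supported test functions. Another is the union of the algebras of bounded regions in the vacuum representation of a Haag--Kastler net. From now on, we fix an algebra of local operators $\mc{A}$.

Part (a) of the following standard lemma is the Reeh--Schlieder theorem.

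\begin{Lemma}
\label{Lemma:Basic}
Let $A, X \in \mc{A}$ be homogeneous.
\begin{enumerate}
\item[(a)]
If $A \Omega = c \Omega$, then $A = c 1$.
\item[(b)]
The spectrum of $x \mapsto X A(x) \Omega$ lies in $\spec(A \Omega)$.
\item[(c)]
If $\spec \Psi$ is compact, the spectrum of $x \mapsto \ip{\Psi}{A(x) X \Omega}$ lies in $\spec \Psi - \Vp$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), if $A$ is odd, then $[A(x), A] \Omega = 2 c^2 \Omega$, so $c = 0$ by locality. Thus in either case we may assume that $c = 0$. For $\Phi \in \mc{D}$, the function
\[
\ip{\Phi}{A X(x) \Omega} = \ip{A^\ast \Phi}{U(x) X \Omega}
\]
vanishes on an open set by locality. It is the boundary value of a function holomorphic in $\R^d + i V_+$, so it vanishes identically. Since $\Phi$ and $X$ are arbitrary, $A = 0$.

Part (b) follows from $\ip{\Phi}{X A(x) \Omega} = \ip{X^\ast \Phi}{U(x) A \Omega}$ for $\Phi \in \mc{D}$.

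For (c), let $\Theta(x,y) = \ip{\Psi}{A(x) X(y) \Omega}$ and $(p,k) \in \supp \widehat{\Theta}$. By (b), $k \in \Vp$. Since $\Theta(x+a, y+a) = \ip{\Psi}{U(a) A(x) X(y) \Omega}$, also $p + k \in \spec \Psi$. So $p$ lies in the closed set $\spec \Psi - \Vp$, which therefore contains $\spec \Theta(\cdot, 0)$.
\end{proof}

\subsection{Boundary values.}

Let $O \subset \R^n$ be open and let $\Gamma \subset \R^n$ be an open convex cone. A \emph{wedge} over $O$ with cone $\Gamma$ is a set $\set{t + i y : t \in O, \ y \in \Gamma, \ \abs{y} < r}$. A function $F$ which is holomorphic in a wedge, and is bounded on closed subcones by a power of $1/\abs{y}$, has a distributional boundary value $bF$ on $O$ \cite[Theorem~3.1.15]{Hor90}. We denote by $\WF(u)$ the analytic wave front set of a distribution $u$. Boundary values, and $\WF$ as a subset of the cotangent bundle, are compatible with real-analytic changes of coordinates. We will use four classical results.

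\begin{Thm*}[Edge of the wedge; see \cite{Rud71}]
Let $F_+, F_-$ be holomorphic in wedges over $O$ with cones $\Gamma, -\Gamma$, and suppose that $bF_+ = bF_-$. Then they have a common holomorphic extension to a complex neighborhood of $O$ which depends only on the wedges.
\end{Thm*}

\begin{Thm*}[Bochner; Theorem~2.5.10 of \cite{Hor73}]
If $S \subset \R^n$ is open and connected, every function holomorphic in $\R^n + i S$ extends holomorphically to the convex hull of this tube.
\end{Thm*}

\begin{Thm*}[Wave front set of a boundary value; Section~9.3 of \cite{Hor90}]
Suppose that $u = bF$ on $O$, and that $F$ extends holomorphically to a wedge over $O$ whose cone $\Gamma$ contains the original one. Then every covector in $\WF(u)$ over $O$ is non-negative on $\Gamma$. No growth condition on the extension is needed.
\end{Thm*}

\begin{Thm*}[Microlocal Holmgren theorem; Theorem~8.5.6 of \cite{Hor90}]
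Let $u$ be a distribution on $O$ and $f$ a real smooth function. If the restriction of $f$ to $\supp u$ has a maximum at $t$, and $df(t) \neq 0$, then $(t, df(t)) \in \WF(u)$.
\end{Thm*}

\subsection{Thin sets.}

\begin{Defn}
Let $Z \subset \R$ be closed. For $t \in \R$, let $h_Z(t)$ be the probability that a Brownian motion in $\C$ started at $t$ reaches $\set{\abs{\Im s} = 1}$ before it meets $Z$. In particular, $h_Z = 0$ on $Z$. The set $Z$ is \emph{thin} if
\[
\int_1^\infty h_Z(t) \,\frac{dt}{t} = \infty.
\]
\end{Defn}

A Brownian motion at height $a > 0$ reaches height $b > a$ before the real axis with probability $a/b$. So a change in the width of the strip changes $h_Z$ by a bounded factor, and thinness does not depend on the unit of mass.

Recall that a Borel set is polar if it has logarithmic capacity zero, or equivalently if a Brownian motion started outside of it almost surely never meets it \cite[Chapter~8]{MP10}. Countable sets are polar, and polar subsets of $\R$ have Lebesgue measure zero.

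\begin{Lemma}
\label{Lemma:Thin}
Let $Z \subset \R$ be closed.
\begin{enumerate}
\item[(a)]
If $Z$ is thin, so are its closed subsets, its translates, and the sets $Z \cup (-\infty, M]$.
\item[(b)]
Let $(a_n, b_n) \subset (1, \infty)$ be disjoint bounded intervals, of lengths $g_n$, such that each $Z \cap (a_n, b_n)$ is polar or empty. If
\[
\sum_n \frac{\min(g_n, g_n^2)}{b_n} = \infty,
\]
then $Z$ is thin.
\item[(c)]
If $Z \cap (M, \infty)$ is polar for some $M$, then $Z$ is thin.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first two claims in (a) are clear. Adding $(-\infty, M]$ to $Z$ decreases $h_Z(t)$ by at most the probability of reaching $\set{\Re s \leq M}$ before leaving the strip, which is exponentially small in $t$.

For (b), let $t \notin Z$ lie in the middle half of $(a_n, b_n)$, and let $r = \min(1, g_n)/4$. With probability $1/2$, the motion leaves the square with center $t$ and side $2r$ through a horizontal side, without having met $Z$. It then leaves the strip before returning to $\R$ with probability $r$. So $h_Z(t) \geq r/2$, and
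\[
\int_{a_n}^{b_n} h_Z(t) \,\frac{dt}{t} \geq \frac{\min(g_n, g_n^2)}{16 \, b_n}.
\]
For (c), apply (b) to the intervals $(n, n+1)$ with $n$ large.
\end{proof}

\section{Vanishing at spacelike momenta}
\label{Section:Spacelike}

\subsection{Reduction to two variables}

Denote by $\HH$ the open upper half-plane. Arguments of complex numbers are taken in $(-\pi, \pi]$.

\begin{Defn}
A \emph{causal pair} consists of holomorphic functions $F_+$ on $\HH^2$ and $F_-$ on $(-\HH)^2$ which satisfy, on each bounded subset of their domains, an estimate
\begin{equation}
\label{Tempered}
\abs{F_\pm(\xi, \eta)} \leq C \min(\abs{\Im \xi}, \abs{\Im \eta})^{-N}.
\end{equation}
Its \emph{jump} is the distribution $J = bF_+ - bF_-$ on $\R^2$.
\end{Defn}

We may exchange $\xi$ and $\eta$ in a causal pair. We may also pass to the \emph{reflected pair} $\overline{F_\mp(\bar{\xi}, \bar{\eta})}$, whose jump $-\overline{J}$ has the same support as $J$.

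\begin{Notation}
Given a spatial unit vector $\mathbf{e}$, we use the coordinates $(\xi, \eta, q)$ on momentum space, where $\xi = p_0 + \mathbf{e} \cdot \mathbf{p}$, $\eta = p_0 - \mathbf{e} \cdot \mathbf{p}$, and $q \in \R^{d-2}$ is the component of $\mathbf{p}$ orthogonal to $\mathbf{e}$. Thus $p^2 = \xi \eta - \abs{q}^2$.
\end{Notation}

\begin{Lemma}
\label{Lemma:Slices}
Let $w$ be continuous, polynomially bounded, and supported in a set $\set{\abs{\mathbf{x}} \leq \abs{x_0} + r}$. Then there are causal pairs with jumps $J_q$, $q \in \R^{d-2}$, such that:
\begin{enumerate}
\item[(a)]
$\supp J_q \subset \set{(\xi, \eta) : (\xi, \eta, q) \in \spec w}$.
\item[(b)]
If all the $J_q$ vanish on an open set $O \subset \R^2$, then $\widehat{w}$ vanishes on $O \times \R^{d-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $y = \Im p \in \pm V_+$, define
\[
F_\pm(p) = \pm \int_{\pm x_0 < 0} e^{-i p \cdot x} w(x) \,dx.
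\]
On the support of the integrand, $\abs{e^{-i p \cdot x}} \leq e^{r \abs{\mathbf{y}}} e^{-(\abs{y_0} - \abs{\mathbf{y}}) \abs{x_0}}$. So $F_\pm$ are holomorphic, are bounded by $C (\abs{y_0} - \abs{\mathbf{y}})^{-N}$ for bounded $y$, and $bF_+ - bF_- = \widehat{w}$. For real $q$ we have $\abs{y_0} - \abs{\mathbf{y}} = \min(\abs{\Im \xi}, \abs{\Im \eta})$. Thus $F_\pm(\cdot, \cdot, q)$ is a causal pair, with constants in \eqref{Tempered} independent of $q$.

Near a real point outside of $\spec w$, the functions $F_\pm$ have a common holomorphic extension, by the edge of the wedge theorem. Restricting it to a fixed $q$ gives (a).

For (b), let $f \in C_c^\infty(O)$. The integrals
\[
\int f(\xi, \eta) \bigl( F_+(\xi + i \varepsilon, \eta + i \varepsilon, q) - F_-(\xi - i \varepsilon, \eta - i \varepsilon, q) \bigr) \,d\xi \,d\eta
\]
tend to zero as $\varepsilon \downarrow 0$ for each $q$. They are bounded uniformly in $\varepsilon$ and $q$, by \eqref{Tempered} and the estimate which proves the existence of boundary values. Now integrate against a test function of $q$ and use dominated convergence.
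\end{proof}

The proof of the next lemma is the usual combination of the edge of the wedge and tube theorems; compare \cite{Eps60}.

\begin{Lemma}
\label{Lemma:Hexagon}
Let $F_\pm$ be a causal pair with jump $J$.
\begin{enumerate}
\item[(a)]
If $J$ vanishes on $\set{\xi < 0, \ \eta > b}$, then $F_\pm$ extends holomorphically to
\[
(\pm \HH)^2 \cup \set{(\xi, \eta) : \pm \Im \xi > 0, \ \pm \Im \bigl( \xi (\eta - b) \bigr) > 0}.
\]
\item[(b)]
If $J$ vanishes on $\set{\xi \eta < 0}$, then over the quadrant $\set{\xi, \eta > 0}$, every covector in $\WF(J)$ is a multiple of $d(\xi \eta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (a), put $\xi = -e^{z_1}$ and $\eta = b + e^{z_2}$. Then $F_\pm$ become holomorphic functions in the tubes $\R^2 \pm i S$, where $S = (-\pi, 0) \times (0, \pi)$, with the same boundary value on all of $\R^2$. By the edge of the wedge theorem, applied to their real translates, they have a common extension to the tube over a small disc about the origin. By Bochner's theorem, it extends to the tube over the hexagon
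\[
\abs{\Im z_1} < \pi, \qquad \abs{\Im z_2} < \pi, \qquad \abs{\Im z_1 + \Im z_2} < \pi.
\]
The half of this tube where $\Im z_1 < 0$ corresponds to the set
\[
0 < \arg \xi < \pi, \qquad -\arg \xi < \arg(\eta - b) < \pi.
\]
This contains the set in the statement for $F_+$. The other half gives the result for $F_-$.

For (b), use the coordinates $\xi$ and $s = \xi \eta$ on the quadrant. By (a) with $b = 0$, the covectors in $\WF(bF_+)$ lie in the cone generated by $d\xi$ and $ds$. Exchanging $\xi$ and $\eta$, they also lie in the cone generated by $d\eta$ and $ds$. Since $ds = \eta \,d\xi + \xi \,d\eta$, these cones meet only in the ray through $ds$. The argument for $F_-$ is the same.
\end{proof}

\subsection{The harmonic measure estimate}

\begin{Thm}
\label{Thm:Two-variables}
Let $Z$ be thin and $\kappa \geq 1$. Let $J$ be the jump of a causal pair, and suppose that
\begin{equation}
\label{Support}
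\supp J \subset \set{\xi \geq 0, \ \eta \geq 0, \ \xi \eta \in Z} \cup \set{\xi \leq \kappa, \ \eta \leq \kappa}.
\end{equation}
Then $J$ vanishes on $\set{\xi \eta < 0}$.
\end{Thm}

\begin{proof}
By Lemma~\ref{Lemma:Thin}(a), we may assume that $Z \supset (-\infty, \kappa^2]$. By \eqref{Support} and the symmetry between $\xi$ and $\eta$, it suffices to show that for each $0 < \delta < 1$, the distribution $J$ vanishes on
\[
O = \set{\delta < \xi < 2 \kappa, \ \eta < 0}.
\]
We use the coordinates $s = \xi \eta$ and $\zeta$, where
\[
\xi = \xi(\zeta) = \frac{2 \kappa + \delta}{2} + \frac{2 \kappa - \delta}{2} \tanh \frac{\zeta}{2}.
\]
In these coordinates, $O = \set{s < 0, \ \zeta \in \R}$. For $\zeta = t + i \beta$ we have $\tanh(\zeta/2) = (\sinh t + i \sin \beta)/(\cosh t + \cos \beta)$. So for $\abs{\beta} \leq 1$, the number $\Im \xi$ has the sign of $\beta$, and with a constant $c > 0$,
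\begin{equation}
\label{Lens}
\delta \leq \Re \xi \leq 2 \kappa, \qquad c \abs{\beta} e^{-\abs{t}} \leq \abs{\Im \xi} \leq \kappa \abs{\beta}.
\end{equation}

\emph{Step 1. A transform which is holomorphic off $Z$.}
For non-real $s$, put $\beta(s) = \delta \abs{\arg s} / (4 \kappa)$. If $\pm \Im s > 0$ and $0 < \pm \Im \zeta < \beta(s)$, then $\abs{\arg \xi(\zeta)} \leq \abs{\arg s}/4$ by \eqref{Lens}. So the point $(\xi(\zeta), s/\xi(\zeta))$ lies in $(\pm \HH)^2$, and we can define
\[
G_\pm(s, \zeta) = e^{-\zeta^2} F_\pm \bigl( \xi(\zeta), s/\xi(\zeta) \bigr).
\]
By \eqref{Tempered} and \eqref{Lens}, this function has Gaussian decay in $\Re \zeta$ on closed substrips, locally uniformly in $s$. Therefore for $\lambda \in \R$ and $\pm \Im s > 0$, the integral
\[
T(s, \lambda) = \int_{\Im \zeta = \pm \beta} G_\pm(s, \zeta) e^{-i \lambda \zeta} \,d\zeta
\]
does not depend on $\beta \in (0, \beta(s))$, and is holomorphic in $s$. For each such $\beta$,
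\begin{equation}
\label{Basic-bound}
\abs{T(s, \lambda)} \leq C e^{\pm \beta \lambda}, \qquad \lambda \in \R,
\end{equation}
with $C$ locally uniform in $s$.

Now let $s_0 \in \R \setminus Z$. Since $s_0 > \kappa^2$, the compact arc $\set{(\xi, s_0/\xi) : \delta \leq \xi \leq 2 \kappa}$ meets neither of the sets in \eqref{Support}. So $F_+$ and $F_-$ have a common holomorphic extension to a neighborhood of this arc. For $s$ near $s_0$, we can then move both contours to the real $\zeta$-axis, where the two integrals are given by the same formula. Thus $T(\cdot, \lambda)$ is holomorphic near $s_0$, and is bounded there uniformly in $\lambda$.

We conclude that $T(\cdot, \lambda)$ is holomorphic on $\C \setminus Z$, and that for each $\varepsilon > 0$,
\begin{equation}
\label{Slow-growth}
\abs{T(s, \lambda)} \leq C e^{\varepsilon \lambda}, \qquad \lambda \geq 0,
\end{equation}
uniformly on compact subsets of $\C \setminus Z$.

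\emph{Step 2. Exponential decay on a horizontal line.}
Let $\gamma = 1/(2 \kappa^2)$ and $L = \set{\Im s = -1}$. By \eqref{Support}, Lemma~\ref{Lemma:Hexagon}(a) applies with $b = \kappa$. For $s \in L$, $-\gamma \leq \Im \zeta < 0$, and $\eta = s/\xi$, the estimate \eqref{Lens} gives
\[
\Im \bigl( \xi (\eta - \kappa) \bigr) = \Im (s - \kappa \xi) \leq -1 + \kappa^2 \gamma < 0.
\]
So $G_-(s, \cdot)$ is holomorphic on this strip. As $\Re \zeta \rightarrow \pm \infty$ in the strip, $\xi$ tends to $2 \kappa$ or to $\delta$. Hence for large $\abs{\Re \zeta}$ the point $(\xi, \eta)$ lies in the original domain $(-\HH)^2$, and the Gaussian decay persists. Moving the contour to $\Im \zeta = -\gamma$, we obtain
\begin{equation}
\label{Decay}
\abs{T(s, \lambda)} \leq C e^{-\gamma \lambda}, \qquad \lambda \geq 0,
\end{equation}
uniformly on bounded subsets of $L$. Note that the rate $\gamma$ does not depend on $s$.

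\emph{Step 3. The decay passes through the gaps.}
For $\Im s > -1$, let $H(s)$ be the probability that a Brownian motion started at $s$ reaches $L$ before it meets $Z$. Let $H_n(s)$ be the probability that it leaves the open set
\[
D_n = \set{s : \Im s > -1, \ \abs{s} < n, \ \dist(s, Z) > 1/n}
\]
through $L$. A path which reaches $L$ before $Z$ stays, up to that time, in a compact set disjoint from $Z$. So the harmonic functions $H_n$ increase to $H$, and by Harnack's theorem the convergence is locally uniform on $\HH$.

The closure of $D_n$ is a compact subset of $\C \setminus Z$, and $\log \abs{T(\cdot, \lambda)}$ is subharmonic near it. Using \eqref{Decay} on $\partial D_n \cap L$ and \eqref{Slow-growth} on the rest of $\partial D_n$, we get
\[
\log \abs{T(s, \lambda)} \leq C_{n, \varepsilon} + \varepsilon \lambda - \gamma \lambda H_n(s), \qquad s \in D_n, \ \lambda \geq 0.
\]
Taking $n$ large, it follows that for each $\varepsilon > 0$,
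\begin{equation}
\label{Transported}
\abs{T(s, \lambda)} \leq C e^{-(\gamma H(s) - \varepsilon) \lambda}, \qquad \lambda \geq 0,
\end{equation}
uniformly on compact subsets of $\HH$.

By the strong Markov property, on $\HH$ the function $H$ is the Poisson integral of its restriction to $\R$, which vanishes on $Z$. So $\gamma H = \Im V$ on $\HH$, where
\[
V(s) = \frac{\gamma}{\pi} \int_{\kappa^2}^\infty H(t) \left( \frac{1}{t - s} - \frac{1}{t} \right) dt.
\]
The function $V$ is holomorphic off $[\kappa^2, \infty)$, and is real and non-positive for $s < 0$. By symmetry with respect to the real axis, $H(t) \geq h_Z(t)/2$ for real $t$. Since $Z$ is thin, monotone convergence gives
\begin{equation}
\label{Divergence}
V(s) = - \frac{\gamma}{\pi} \int_{\kappa^2}^\infty \frac{\abs{s}}{t + \abs{s}} H(t) \,\frac{dt}{t} \longrightarrow -\infty \qquad \text{as } s \rightarrow -\infty.
\end{equation}

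\emph{Step 4. The wave front set over $O$.}
Let $\Re s < 0 < \Im s$. Then $\beta(s) > \beta_0$, where $\beta_0 = \pi \delta / (8 \kappa)$. By Fourier inversion,
\[
G_+(s, \zeta) = \frac{1}{2 \pi} \int_{\R} T(s, \lambda) e^{i \lambda \zeta} \,d\lambda, \qquad 0 < \Im \zeta < \beta_0.
\]
Use \eqref{Basic-bound} with $\beta = \beta_0$ for $\lambda < 0$, and \eqref{Transported} for $\lambda \geq 0$. We see that the integral converges locally uniformly on the larger set
\[
\set{(s, \zeta) : \Re s < 0 < \Im s, \ -\Im V(s) < \Im \zeta < \beta_0}.
\]
Put $\omega = \zeta + V(s)$. Then $(s, \omega)$ are real-analytic coordinates on $O$, and we have shown that near each point of $O$, the function $F_+$ extends to a wedge with cone $\set{\Im s > 0, \ \Im \omega > 0}$. Applying this to the reflected pair, $F_-$ extends to a wedge with the opposite cone. Therefore over $O$,
\begin{equation}
\label{Cone}
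a \,ds + b \,d\omega \in \WF(J) \quad \Longrightarrow \quad a b \geq 0.
\end{equation}

\emph{Step 5. Conclusion.}
We finish with a Holmgren argument, of the kind that underlies the double cone theorem \cite{Bor61}. Consider on $O$ the function
\[
f = \omega + \frac{1}{s} = \zeta + V(s) + \frac{1}{s}.
\]
On $O \cap \supp J$ we have $\xi \leq \kappa$ by \eqref{Support}, and so $\zeta < 0$. Thus all three terms of $f$ are non-positive there. If $f \geq -M$, then each of them is at least $-M$. By \eqref{Divergence}, this confines $(s, \zeta)$ to a compact subset of $O$. So if $O \cap \supp J$ is non-empty, $f$ attains its maximum on this set. At that point, the microlocal Holmgren theorem gives
\[
df = d\omega - s^{-2} ds \in \WF(J),
\]
which contradicts \eqref{Cone}.
\end{proof}

\begin{Defn}
An operator $A \in \mc{A}$ \emph{transfers no spacelike momentum} if for every $X \in \mc{A}$, the spectrum of $x \mapsto A(x) X \Omega$ lies in $\set{p^2 \geq 0}$.
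\end{Defn}

\begin{Cor}
\label{Cor:Transfer}
A homogeneous $A \in \mc{A}$ with thin mass spectrum transfers no spacelike momentum.
\end{Cor}

\begin{proof}
Let $X$ be homogeneous, let $\Psi$ have compact spectrum, and put
\[
w(x) = \ip{\Psi}{[A(x), X] \Omega}.
\]
By Lemma~\ref{Lemma:Basic},
\[
\spec w \subset \set{p \in \Vp : p^2 \in Z(A)} \cup (\spec \Psi - \Vp).
\]
Fix $\mathbf{e}$, and choose $\kappa \geq 1$ such that $\xi, \eta \leq \kappa$ on $\spec \Psi$. By locality, Lemma~\ref{Lemma:Slices} applies to $w$. Each $J_q$ satisfies \eqref{Support} with the thin set $Z = Z(A) + \abs{q}^2$. By Theorem~\ref{Thm:Two-variables} and Lemma~\ref{Lemma:Slices}(b), $\widehat{w}$ vanishes for $\abs{p_0} < \abs{\mathbf{e} \cdot \mathbf{p}}$. Since $\mathbf{e}$ is arbitrary, it vanishes for all spacelike $p$.

The term $\ip{\Psi}{X A(x) \Omega}$ has spectrum in $\Vp$. So the spectrum of $\ip{\Psi}{A(x) X \Omega}$ contains no spacelike point. Such vectors $\Psi$ are dense, and the result follows.
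\end{proof}

\section{Scalar commutators}
\label{Section:Main}

From now on, we assume that either $d \geq 3$, or $d = 2$ and the kernel of $P^2$ is $\C \Omega$.

For a scalar Wightman field, the following proposition goes back to \cite{DA61,Rob62,Gre62}. We give a proof which does not need Lorentz covariance or pointlike localization.

\begin{Prop}
\label{Prop:Scalar}
If $A, B \in \mc{A}$ are homogeneous and transfer no spacelike momentum, then $[A, B]$ is a multiple of the identity.
\end{Prop}

\begin{proof}
Let $Q \in \Vp \setminus \set{0}$, and if $d = 2$, let $Q \in V_+$. We will show that $Q \notin \spec([A,B] \Omega)$. This implies that $[A,B] \Omega \in \C \Omega$, and then Lemma~\ref{Lemma:Basic}(a) finishes the proof.

Choose $\mathbf{e}$ so that the coordinates $\xi, \eta$ of $Q$ are both positive. For $d \geq 3$, any $\mathbf{e}$ orthogonal to $\mathbf{Q}$ will do. Then $Q$ has a compact neighborhood on which $a \leq \xi, \eta \leq b$, for some $0 < a < b$. Let $\Phi$ be any vector with spectrum in this neighborhood. It suffices to show that
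\[
\Theta(x,y) = \ip{\Phi}{[A(x), B(y)] \Omega}
\]
vanishes. Let $S = \supp \widehat{\Theta}$. For $(p,k) \in S$, the hypothesis and Lemma~\ref{Lemma:Basic}(b) give $p^2 \geq 0$ and $k^2 \geq 0$. As in the proof of Lemma~\ref{Lemma:Basic}(c), also $p + k \in \spec \Phi$. So if $\xi, \eta$ denote the coordinates of $p$, and $\xi', \eta'$ those of $k$, then on $S$
\begin{equation}
\label{Constraints}
\xi \eta \geq 0, \qquad \xi' \eta' \geq 0, \qquad a \leq \xi + \xi' \leq b, \qquad a \leq \eta + \eta' \leq b.
\end{equation}

Fix $y$ and $q$, and let $J$ be the jump which Lemma~\ref{Lemma:Slices} associates to $\Theta(\cdot, y)$. By \eqref{Constraints}, $J$ vanishes on $\set{\xi \eta < 0}$ and on $\set{\xi < a, \ \eta > b}$. We claim that it vanishes on the quadrant $\set{\xi, \eta > 0}$. Consider there the function
\[
f = \log \eta - (\log (\xi \eta))^2,
\]
and the part of $\supp J$ where $f \geq -M$. On it, $\eta \geq e^{-M}$. If $\eta > \max(b, 1/a)$, then $\xi \geq a$, and so $-M \leq \log \eta - (\log (a \eta))^2$. Hence $\eta$ is also bounded above, and then $\log(\xi \eta)$ is bounded. So this part of $\supp J$ is a compact subset of the quadrant. If the claim fails, $f$ therefore attains a maximum on the intersection of $\supp J$ with the quadrant. But $df$ is never a multiple of $d(\xi \eta)$, so the microlocal Holmgren theorem contradicts Lemma~\ref{Lemma:Hexagon}(b).

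The claim holds for all $y$ and $q$, so $S$ has no points with $\xi, \eta > 0$. By symmetry, it has no points with $\xi', \eta' > 0$. Suppose that $\xi < 0$ at a point of $S$. Then $\xi' > 0$, hence $\eta' = 0$, hence $\eta > 0$, contrary to $\xi \eta \geq 0$. In the same way, all four coordinates are non-negative on $S$, and so by \eqref{Constraints} they all lie in $[0, b]$.

Thus each $J$ has compact support. If $J \neq 0$, then $\xi - \eta$ attains a maximum on $\supp J$, and so $d\xi - d\eta \in \WF(J)$ at some point. This is impossible for a difference of boundary values from $\HH^2$ and $(-\HH)^2$. So all the $J$ vanish, and $\Theta = 0$.
\end{proof}

Combining Corollary~\ref{Cor:Transfer} with Proposition~\ref{Prop:Scalar}, we obtain the main result.

\begin{Thm}
\label{Thm:Main}
If $A, B \in \mc{A}$ are homogeneous and have thin mass spectra, then $[A, B]$ is a multiple of the identity.
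\end{Thm}

\begin{Defn}
Let $\varphi = (\varphi_j)$ be a family of components of Wightman fields, of any spins, closed under taking adjoints. Its mass spectrum $Z(\varphi)$ is the spectrum of $P^2$ on the closed span of the vectors $\varphi_j(f) \Omega$. For a hermitian scalar field with vacuum expectation zero, this is the support of the K\"all\'en--Lehmann measure. We call $\varphi$ a \emph{generalized free field} if all the graded commutators $[\varphi_i(f), \varphi_j(g)]$ are multiples of the identity.
\end{Defn}

\begin{Cor}
\label{Cor:Wightman}
If $Z(\varphi)$ is thin, then $\varphi$ is a generalized free field. In particular, this is the case if for some $M$, the set $Z(\varphi) \cap (M, \infty)$ is discrete, or countable, or has capacity zero.
\end{Cor}

\begin{proof}
For compactly supported $f$, we have $Z(\varphi_j(f)) \subset Z(\varphi)$. So Theorem~\ref{Thm:Main} gives the result for compactly supported test functions, and it extends to Schwartz functions by continuity. The last statement follows from Lemma~\ref{Lemma:Thin}(c).
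\end{proof}

\begin{Cor}
Suppose that $\varphi$ is not a generalized free field. Then $Z(\varphi)$ is unbounded, and has the following properties.
\begin{enumerate}
\item[(a)]
If $(a_n, b_n)$ are the components of $(1, \infty) \setminus Z(\varphi)$ and $g_n = b_n - a_n$, then
\[
\sum_n \frac{\min(g_n, g_n^2)}{b_n} < \infty.
\]
\item[(b)]
For each $\varepsilon > 0$, the union of the components of length at least $\varepsilon$ has finite measure with respect to $dt/t$.
\item[(c)]
The sum of $1/n$ over those integers $n \geq 1$ for which $Z(\varphi) \cap (n, n+1)$ has capacity zero is finite.
\end{enumerate}
\end{Cor}

\begin{proof}
By Corollary~\ref{Cor:Wightman}, $Z(\varphi)$ is not thin. So unboundedness, (a), and (c) follow from Lemma~\ref{Lemma:Thin}. By (a), the sum of $g_n/b_n$ over the components in (b) is finite. For all but finitely many of them we then have $b_n \leq 2 a_n$, and so $\log(b_n/a_n) \leq 2 g_n/b_n$.
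\end{proof}

\begin{Remark}
Some hypothesis on the spectrum at infinity is needed, since the Wick square of a free field of mass $m > 0$ has mass spectrum $[4 m^2, \infty)$ and is not a generalized free field. The extra assumption for $d = 2$ is also needed, since a non-abelian chiral current has mass spectrum $\set{0}$. Corollary~\ref{Cor:Transfer} holds for $d = 2$ without that assumption.
\end{Remark}

\section{Bounded observables and the limits of the method}
\label{Section:Comments}

For bounded Bose operators, a scalar commutator has to be zero. So in a Haag--Kastler net, no non-trivial local observable creates from the vacuum only a discrete tower of masses.

\begin{Cor}
Let $A \in \mc{A}$ be even, bounded, and self-adjoint. If $Z(A)$ is thin, then $A$ is a multiple of the identity.
\end{Cor}

\begin{proof}
By Theorem~\ref{Thm:Main}, $[A(x), A]$ is a scalar for every $x$. By the Wintner--Wielandt theorem, a commutator of bounded operators is never a non-zero scalar. So $[A(x), A] = 0$, and
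\[
\ip{A \Omega}{U(x) A \Omega} = \ip{A \Omega}{U(-x) A \Omega}.
\]
Thus $\spec(A \Omega) \subset \Vp \cap (-\Vp) = \set{0}$, and we can apply Lemma~\ref{Lemma:Basic}(a).
\end{proof}

We now show that Theorem~\ref{Thm:Two-variables} does require a divergence condition.

\begin{Prop}
\label{Prop:Sharp}
Let $G \subset (1, \infty)$ be open, with $\int_G dt/t < \infty$, and let $Z = [0, \infty) \setminus G$. Then there is a causal pair whose jump satisfies \eqref{Support} with $\kappa = 1$, but does not vanish on $\set{\xi \eta < 0}$.
\end{Prop}

\begin{proof}
Put
\[
g(s) = \exp \int_G \frac{dt}{t - s}, \qquad R(\xi, \eta) = \xi + \eta - \xi \eta \, g(\xi \eta).
\]
For $s \in \HH$ we have $0 \leq \arg g(s) \leq \pi - \arg s$, so that $\Im g(s) \geq 0$ and $\Im (s g(s)) \geq 0$. The opposite inequalities hold on $-\HH$, and $g(s) \geq 1$ for $s < 0$.

Let $(\xi, \eta) \in \HH^2$, so that $s = \xi \eta \notin [0, \infty)$. If $\Im s \leq 0$, then $\Im R \geq \Im \xi$. If $\Im s > 0$, then
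\[
\Im \frac{R}{s} = \Im \left( \frac{1}{\xi} + \frac{1}{\eta} - g(s) \right) \leq - \frac{\Im \xi}{\abs{\xi}^2},
\]
and so $\abs{R} \geq \Im \xi \, \Im \eta / \abs{\xi}$. The case of $(-\HH)^2$ follows by conjugation. Therefore the restrictions of $1/R$ to $(\pm \HH)^2$ form a causal pair.

A real point outside of the set in \eqref{Support} is of one of two kinds. In the first, $\xi, \eta > 0$ and $\xi \eta$ lies in a component $(a,b)$ of $G$. Near $(a,b)$, the function $g(s)$ is the product of $(b - s)/(a - s)$ and a holomorphic function which is positive on $(a,b)$. So $R$ is holomorphic and positive at such a point. In the second, up to symmetry $\xi > 1$ and $\eta < 0$. Then $R$ is again holomorphic, and $R = \xi + \abs{\eta} (\xi g - 1) > 0$. In both cases the jump vanishes near the point, which proves \eqref{Support}.

On the curve $\xi \eta = -1$, the function $R = \xi - 1/\xi + g(-1)$ has a zero. There $1/R$ has no holomorphic extension, so by the edge of the wedge theorem this zero lies in the support of the jump.
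\end{proof}

\begin{Remark}
Consider the sets $Z = [0, \infty) \setminus G$, where $G \subset (1, \infty)$ is open and the lengths of its components are bounded below. By Lemma~\ref{Lemma:Thin} and Proposition~\ref{Prop:Sharp}, for such a set the conclusion of Theorem~\ref{Thm:Two-variables} holds if and only if $\int_G dt/t = \infty$.

The pair in Proposition~\ref{Prop:Sharp} is not claimed to come from a quantum field. It remains possible that the mass spectrum of every Wightman field which is not a generalized free field contains a half-line. We have not proved this, and the proposition indicates that a proof would need more than the support properties of a single matrix element of a commutator.
\end{Remark}

\end{document}
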